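\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand\E{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Disc{{\mathbb D}}
\newcommand\PPP{{\mathbf P}}
\newcommand\DD{{\mathcal D}}
\newcommand\EE{{\mathcal E}}
\newcommand\HH{{\mathcal H}}
\newcommand\LL{{\mathcal L}}
\newcommand\MM{{\mathcal M}}
\newcommand\RR{{\mathcal R}}
\newcommand\UU{{\mathcal U}}
\newcommand\eps{\varepsilon}
\newcommand\Lb{\overline\Lambda}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{pb}{Problem}

\title[Onsager's ensemble of point vortices]{Chaos and negative temperatures in Onsager's microcanonical ensemble of point vortices}
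\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Onsager's ensemble for $N$ point vortices in a planar domain, that is, the Liouville measure on a single energy surface. Neither the logarithmic interaction nor the energy constraint is regularized, and the circulations may have both signs.

We first prove a local Central Limit Theorem for the energy, and use it to build entropically chaotic measures on the energy surface by conditioning tensor products. We deduce that the entropy per vortex converges at every positive energy, whether or not the canonical and microcanonical ensembles are equivalent. The empirical measure satisfies a large deviation principle and concentrates on solutions of the Joyce--Montgomery equation. This settles the mean field limit for this ensemble, which was left open in \cite{Kie09}.

We then show that the inverse temperature of the $N$-vortex system converges to the mean field one outside a countable set of energies. It is negative, for large $N$, at every energy above that of the uniform state, as Onsager predicted. For neutral systems we also find its limit in the window where it changes sign.
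\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Onsager \cite{Ons} proposed to explain the large structures of two-dimensional flows by the equilibrium statistics of point vortices. The purpose of this paper is to take the mean field limit of the ensemble he considered, which we now describe.

Let $\Lambda\subset\R^2$ be a bounded simply connected domain with smooth boundary, normalized to have area one. Write its Dirichlet Green function as $G(x,y)=-\frac1{2\pi}\log|x-y|+g(x,y)$, and set $R(x)=g(x,x)$. Consider $N$ vortices with circulations $a_i/N$ and positions $X=(x_1,\dots,x_N)$ in $\Lambda^N_*$, the set of $N$-tuples of distinct points. Their motion preserves the Lebesgue measure and the Hamiltonian
\begin{equation}\label{eq:H}
\HH_N(X)=\frac1{2N^2}\sum_{i\ne j}a_ia_jG(x_i,x_j)+\frac1{2N^2}\sum_i a_i^2R(x_i).
\end{equation}
The energy surface is $\Sigma^N_E=\{X\in\Lambda^N_*:\HH_N(X)=E,\ \nabla\HH_N(X)\neq0\}$. It carries the Liouville measure $\nu^N_E=\delta(\HH_N-E)\,dX$, defined as the surface measure divided by $|\nabla\HH_N|$. The density of states, the microcanonical measure, the entropy and the inverse temperature are
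\begin{equation}\label{eq:micro}
\Omega_N(E)=\nu^N_E(\Sigma^N_E),\qquad \gamma^N_E=\frac{\nu^N_E}{\Omega_N(E)},\qquad
S_N=\frac1N\log\Omega_N,\qquad \beta_N=S_N'.
\end{equation}

Since the phase space has finite volume, $\Omega_N$ cannot be increasing. Onsager inferred that the temperature is negative above some energy, and that vortices of the same sign then gather in clusters. Suppose that the $a_i$ are distributed according to a law $\alpha$. The density $\rho(a,\cdot)$ of the vortices with parameter $a$ is then expected to solve, for large $N$, the equation of Joyce and Montgomery \cite{JM},
\begin{equation}\label{eq:MF}
\rho(a,x)=\frac{e^{-\beta a\psi(x)}}{\int_\Lambda e^{-\beta a\psi}},\qquad
-\Delta\psi=\int a\,\rho(a,\cdot)\,\alpha(da),\qquad \psi|_{\partial\Lambda}=0 .
\end{equation}

\begin{pb}\label{pb}
Does $S_N$ converge to the mean field entropy, and does $\gamma^N_E$ concentrate on solutions of \eqref{eq:MF}? Is the parameter $\beta$ in \eqref{eq:MF} the limit of $\beta_N(E)$?
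\end{pb}

The canonical ensemble cannot answer this in general, because in elongated domains the two ensembles are not equivalent \cite{CLMP2}. The known derivations that go beyond equivalence replace $\delta(\HH_N-E)$ by a function of positive width, and let the width vanish after $N\to\infty$ \cite{ES,KL}. Kiessling \cite{Kie09} removed this regularization for Hamiltonians with a kinetic energy, where the momenta can be integrated out. Point vortices have no kinetic energy, and their case is left open in \cite[Section 7.8]{Kie09}.

There are two difficulties. The energy surface is not compact, since a close pair of equal signs can compensate a close pair of opposite signs or a vortex near the wall. It can also pass through degenerate equilibria of the vortex system. Even the finiteness of $\Omega_N(E)$ at a given $E$ therefore needs a proof.

We solve Problem~\ref{pb} with the method that Carrapatoso \cite{Car} used on the Boltzmann's sphere, following \cite{CCLLV}. It consists in conditioning a tensor product to the constraint manifold and computing the normalization with a local Central Limit Theorem.

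\subsection{Definitions and main results}
We assume throughout that $a_i=a_i^N\in A:=[-1,1]$ and that
\[
\frac1N\sum_{i=1}^N\delta_{a_i}\rightharpoonup\alpha,\qquad \alpha\neq\delta_0 .
\]
The integer $N$ may be restricted to a subsequence. Let $\PPP$ be the compact space of probability measures on $A\times\Lb$, with the Wasserstein distance $W_1$. The empirical measure is $\mu^N_X=\frac1N\sum_i\delta_{(a_i,x_i)}\in\PPP$.

We denote the relative entropy by $H(\cdot|\cdot)$. Set $\Ent(\mu)=H(\mu|\alpha\otimes dx)$ if the first marginal of $\mu$ is $\alpha$, and $\Ent(\mu)=+\infty$ otherwise. When $\Ent(\mu)<\infty$ we identify $\mu=\rho(a,x)\,\alpha(da)\,dx$ with its density $\rho$. Its vorticity, stream function and energy are
\[
\omega=\int a\,\rho(a,\cdot)\,\alpha(da),\qquad \psi=\int_\Lambda G(\cdot,y)\,\omega(y)\,dy,\qquad \EE(\mu)=\frac12\int_\Lambda\omega\psi\ \ge0 .
\]
These are well defined by Lemma~\ref{lem:energy}. The uniform state $\alpha\otimes dx$ has energy $E_*=\frac12(\int a\,d\alpha)^2\iint G$. We set
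\[
J_E(\mu)=\begin{cases}\Ent(\mu)&\text{if }\Ent(\mu)<\infty\text{ and }\EE(\mu)=E,\\ +\infty&\text{otherwise,}\end{cases}
\qquad S(E)=-\inf_{\PPP} J_E,
\]
and we call $\MM_E$ the set of minimizers of $J_E$. The function $S$ is the mean field entropy.

\begin{definition}[Chaos and entropic chaos]
Let $E_N\to E$, and let $Q^N$ be a probability measure on $\Sigma^N_{E_N}$. The sequence $Q^N$ is $\mu$-chaotic if $\mu^N_X\to\mu$ in $Q^N$-probability. It is entropically $\mu$-chaotic if, in addition,
\[
\lim_{N\to\infty}\frac1N H(Q^N|\gamma^N_{E_N})=J_E(\mu)+S(E)<\infty .
\]
\end{definition}

For identical vortices and symmetric $Q^N$, the first notion is Kac's chaos \cite{Szn}. The second is modelled on \cite{CCLLV,Car}.

Let $\RR$ be the set of positive functions $\rho$ on $A\times\Lb$ which are continuous together with all their $x$-derivatives and satisfy $\int\rho(a,x)\,dx=1$ for all $a$. For $\rho\in\RR$ we write
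\[
\rho^{\otimes N}(X)=\prod_i\rho(a_i,x_i),\qquad e_N(\rho)=\int\HH_N\,\rho^{\otimes N}dX,\qquad Z_N(\rho;E)=\int\rho^{\otimes N}d\nu^N_E .
\]
Note that $e_N(\rho)\to\EE(\rho)$. The conditioned tensor product is $[\rho^{\otimes N}]_E=\rho^{\otimes N}\nu^N_E/Z_N(\rho;E)$.

\begin{thm}\label{thm:FN}
Let $\rho\in\RR$ with $\EE(\rho)>0$, and let $E_N=e_N(\rho)+O(N^{-1/2})$. Then $[\rho^{\otimes N}]_{E_N}$ is well defined for large $N$, and it is entropically $\rho$-chaotic.
\end{thm}

These measures serve as trial states for the first question of Problem~\ref{pb}.

\begin{thm}\label{thm:main}
Let $E_N\to E>0$.
\begin{enumerate}[(i)]
\item $S(E)$ is finite and $S_N(E_N)\to S(E)$.
\item Under $\gamma^N_{E_N}$, the empirical measure satisfies the large deviation principle on $\PPP$ with speed $N$ and rate function $J_E+S(E)$.
\item The set $\MM_E$ is nonempty and compact, and $\dist(\mu^N_X,\MM_E)\to0$ in probability. Each $\mu\in\MM_E$ belongs to $\RR$ and solves \eqref{eq:MF} for a unique $\beta=\beta(\mu)$.
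\item Suppose that $\MM_E=\{\rho\}$, which holds if $E\le E_*$. Then $\gamma^N_{E_N}$ is $\rho$-chaotic. Moreover, there are sets of indices $I$, of bounded cardinality, such that the law $\gamma^N_{I^c}$ of $(x_i)_{i\notin I}$ satisfies
\[
\frac1N H\Big(\gamma^N_{I^c}\,\Big|\,\bigotimes_{i\notin I}\rho(a_i,\cdot)\Big)\to0 .
\]
If all $a_i$ equal $1$, the $\ell$-marginals satisfy $H(\gamma^N_\ell|\rho(1,\cdot)^{\otimes\ell})\to0$ for every $\ell$.
\end{enumerate}
\end{thm}

Point (i) implies that $S$ is continuous and that $S_N\to S$ locally uniformly on $(0,\infty)$. Since $S$ need not be concave, no convexity argument gives the convergence of the derivatives. This is the content of the next theorem, in which $\beta_-(E)$ and $\beta_+(E)$ are the infimum and the supremum of $\beta(\mu)$ over $\MM_E$.

\begin{thm}\label{thm:temp}
For every $k$, the function $\Omega_N$ belongs to $C^k(\R)$ when $N$ is large. Moreover:
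\begin{enumerate}[(i)]
\item If $E_N\to E>0$, then $\beta_\pm(E)$ are finite and
\[
\beta_-(E)\le\liminf_{N\to\infty}\beta_N(E_N)\le\limsup_{N\to\infty}\beta_N(E_N)\le\beta_+(E).
\]
\item For $E>0$ outside a countable set, $S$ is differentiable at $E$ and $\beta_-(E)=\beta_+(E)=S'(E)$. Thus $\beta_N(E_N)\to S'(E)$.
\item On each compact subset of $(E_*,\infty)$ we have $\beta_N<0$ for large $N$. On each compact subset of $(0,E_*)$ we have $\beta_N>0$ for large $N$.
\end{enumerate}
\end{thm}

For a neutral system $E_*=0$, and the sign changes at energies of order $1/N$. Let $\lambda_1\ge\lambda_2\ge\dots>0$ be the eigenvalues of the Green operator compressed to the functions of mean zero in $L^2(\Lambda)$. Let $m_2=\int a^2d\alpha$, let $\zeta_l$ be independent standard Gaussian variables, and let $q$ be the density of
\begin{equation}\label{eq:q}
\frac{m_2}2\Big(\int R-\iint G+\sum_{l\ge1}\lambda_l(\zeta_l^2-1)\Big).
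\end{equation}

\begin{thm}\label{thm:neutral}
Suppose that $\sum_ia_i=0$. Then $e\mapsto N^{-1}\Omega_N(e/N)$ converges to $q$ uniformly on $\R$, and so does each derivative. The function $q$ is positive, and
\[
\beta_N(e/N)\longrightarrow q'(e)/q(e)\qquad\text{locally uniformly in }e\in\R .
\]
There is $e_*$ such that this limit is positive for $e<e_*$ and negative for $e>e_*$, apart possibly from a discrete set of zeros.
\end{thm}

We do not treat the intermediate energies $N^{-1}\ll E\ll1$ of neutral systems. When $\Lambda$ is a disc the dynamics has a second invariant, which is not fixed in \eqref{eq:micro}.

\subsection{Strategy}
In \cite{Car} the constraints are sums of independent variables. Their law is singular, but a convolution power has a density in $L^p$, and this gives the local Central Limit Theorem. For the pair Hamiltonian \eqref{eq:H} we use instead the interaction between two finite groups of vortices. We show that it makes the law of $\HH_N$ as smooth as we wish, wherever the other vortices are. The proof combines the $TT^*$ argument of H\"ormander \cite{Hor} with the independence of many subgroups.

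This smoothness bounds the measure of a part of the energy surface by the volume of a thin shell around it, which leads to the upper bound in Theorem~\ref{thm:main}. For the local Central Limit Theorem we also integrate by parts along a vector field that moves all the vortices by the same flow. The logarithmic singularity then cancels, as in the weak formulation of the Euler equation \cite{Del,Sch}. The conditioned tensor products give the matching lower bound. Finally, the same vector fields yield a local version of Rugh's formula \cite{Rugh} for the temperature.

\subsection{Previous works}
The mean field limit of the canonical ensemble is proved in \cite{CLMP1,Kie93} for identical vortices, and in \cite{BG} for two signs. On the microcanonical side, Eyink and Spohn \cite{ES} treat a regularized interaction on a shell of positive width. Caglioti, Lions, Marchioro and Pulvirenti \cite{CLMP2} study the variational problem defining $S$ for identical vortices, and handle the singular interaction when the ensembles are equivalent. The closest result to Theorem~\ref{thm:main} is that of Kiessling and Lebowitz \cite{KL}, who need no equivalence but replace the Dirac mass by a Gaussian. Berman \cite{Ber} studies concavity and equivalence of ensembles using the volume of $\{\HH_N\ge E\}$. To our knowledge, the convergence of $\beta_N$ had not been proved.

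For neutral systems, Fr\"ohlich and Ruelle \cite{FR} exclude negative temperatures in the usual thermodynamic limit. On the scale of Theorem~\ref{thm:neutral}, the convergence in law of the energy goes back to O'Neil and Redner \cite{OR}, and the resulting curve $q'/q$ is studied in \cite{EA}. What we add is the convergence of the density and of its derivatives, which the temperature requires. See \cite{Gro} for recent canonical results on fluctuations at negative temperature.

\subsection{Organization of the paper}
Section~\ref{sec:micro} establishes the regularity of the microcanonical measure. Section~\ref{sec:chaos} contains the local Central Limit Theorem and the chaoticity of conditioned tensor products. Theorems~\ref{thm:FN} and~\ref{thm:main} are proved in Section~\ref{sec:entropy}, and Theorems~\ref{thm:temp} and~\ref{thm:neutral} in Section~\ref{sec:temp}. Three elementary lemmas are collected in the appendix.

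\section{Microcanonical probability measure}\label{sec:micro}

The constants $c,C>0$ never depend on $N$, and $\Prob$ is the Lebesgue measure on $\Lambda^N$. Since $\alpha\ne\delta_0$, we can fix $a_*>0$ such that $I_N=\{i:|a_i|\ge a_*\}$ has at least $cN$ elements for large $N$. With $\mathsf d$ the diameter of $\Lambda$, the maximum principle gives
\begin{equation}\label{eq:G}
0\le G(x,y)\le\Gamma(x,y):=\log\frac{\mathsf d}{|x-y|},\qquad |R(x)|\le C+\frac1{2\pi}\big|\log\dist(x,\partial\Lambda)\big| .
\end{equation}

The following estimate requires no regularity of the amplitudes $U$ and $V$. This will allow them to absorb the field of all the other vortices.

\begin{lemma}\label{lem:osc}
For every $k\ge1$ there are $n=n(k)$ and $C$ with the following property. If $a_*\le|b_i|,|c_j|\le1$, and if $U,V:\Lambda^n\to\mathbb C$ are measurable with $|U|,|V|\le1$, then for all $\tau\in\R$
\[
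\bigg|\int_{\Lambda^n}\!\int_{\Lambda^n}\exp\Big(\mathrm i\tau\sum_{i,j=1}^nb_ic_jG(x_i,y_j)\Big)U(x)V(y)\,dx\,dy\bigg|\le C(1+|\tau|)^{-k}.
\]
\end{lemma}

\begin{proof}
The Green function is conformally invariant. A conformal map from the unit disc $\Disc$ onto $\Lambda$ has a bounded Jacobian, which we absorb in $U$ and $V$. We may thus work in $\Disc$, where
\[
G(z,w)=\frac1{2\pi}\log\frac{|1-z\bar w|}{|z-w|}.
\]
Since $|1-z\bar w|\ge|z-w|$, the derivatives of $G$ of order $j\ge1$ are bounded by $C_j|z-w|^{-j}$. We may assume that $|\tau|$ is large. Set $r=k+1$.

\medskip\noindent{\it Step 1. The degenerate set.}
For $(x,y)\in\Disc^r\times\Disc^r$, let $D(x,y)$ be the determinant of the $2r\times2r$ matrix with blocks $\nabla_z\nabla_wG(x_i,y_j)$. It is a quotient of two real polynomials. Let $y_i$ tend to $x_i$ for each $i$, the $x_i$ being fixed and distinct. The diagonal blocks are then $(2\pi)^{-1}|x_i-y_i|^{-2}$ times an orthogonal matrix, up to a bounded term, while the other blocks stay bounded. Hence $D$ is not identically zero.

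By the Remez inequality \cite{BrG}, a nonconstant polynomial $P$ satisfies $|\{|P|\le\eps\}|\le C\eps^{1/\deg P}$ on a bounded set. Let $B_\eps$ be the set of $(x,y)$ such that $|D|<\eps$, or $|x_i-y_j|<\eps$ for some $i,j$, or one of the $2r$ points is within $\eps$ of $\partial\Disc$. As the denominator of $D$ is bounded, there is $\delta=\delta(r)>0$ with
\begin{equation}\label{eq:bad}
|B_\eps|\le C\eps^\delta .
\end{equation}

\medskip\noindent{\it Step 2. One good cube.}
Let $\eps$ be small and tile $\R^{2r}\times\R^{2r}$ by cubes $Q\times Q'$ of side $h=\eps^{4r+3}$. Call a cube good if it contains a point of $\Disc^{2r}\setminus B_\eps$. Let $\Phi(x,y)=\sum_{i,j\le r}b_ic_jG(x_i,y_j)$. We claim that there is $M=M(r)$ such that, for a good cube and $|U|,|V|\le1$,
\begin{equation}\label{eq:cube}
\Big|\int_Q\int_{Q'}e^{\mathrm i\tau\Phi(x,y)}U(x)V(y)\,dy\,dx\Big|\le Ch^{-M}|\tau|^{-r}.
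\end{equation}

The doubled cube lies in $\Disc^{2r}$, and there the derivatives of $\Phi$ of order $j\geq1$ are $O(\eps^{-j})$. At the point outside $B_\eps$, the matrix $\nabla_x\nabla_y\Phi$ has norm at most $C\eps^{-2}$ and determinant at least $c\eps$ in absolute value. Its least singular value is therefore at least $c\eps^{4r-1}$. On the doubled cube this matrix varies by $O(h\eps^{-3})=O(\eps^{4r})$. It follows that for $x\ne x'$ in $Q$ the function
\[
\phi(y)=\frac{\Phi(x,y)-\Phi(x',y)}{|x-x'|}
\]
satisfies $|\nabla\phi|\ge h$ and $|\nabla^j\phi|\le C_j\eps^{-j-1}\le C_jh^{-j}$ on $2Q'$, for $j\ge1$.

Take a smooth $\chi\ge\mathbf 1_{Q'}$, supported in $2Q'$, with $|\nabla^j\chi|\le C_jh^{-j}$. Integrating by parts $2r+1$ times, we find $M=M(r)$ such that
\[
K(x,x'):=\int e^{\mathrm i\tau|x-x'|\phi(y)}\chi(y)\,dy
\quad\text{satisfies}\quad |K(x,x')|\le\frac{Ch^{-2M}}{(1+|\tau||x-x'|)^{2r+1}} .
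\]
By the Cauchy--Schwarz inequality in $y$, the square of the left-hand side of \eqref{eq:cube} is at most $\iint_{Q\times Q}|K|\le Ch^{-2M}|\tau|^{-2r}$. This proves the claim.

\medskip\noindent{\it Step 3. Many subgroups.}
Take $n=mr$, and split the variables into $m$ subgroups, each made of $r$ points $x_i$ and $r$ points $y_j$. By \eqref{eq:bad}, the region where no subgroup lies in a good cube has measure at most $(C\eps^\delta)^m$.

We divide the remaining region according to the first subgroup that lies in a good cube, and we freeze all the other subgroups. A term of the phase which involves a frozen variable can be put in $U$ or in $V$. So \eqref{eq:cube} applies to each of the $O(h^{-4r})$ good cubes, and the whole integral is at most
\[
C_m\big(h^{-M-4r}|\tau|^{-k-1}+\eps^{\delta m}\big).
\]
Choose $\eps=|\tau|^{-\kappa}$ with $1/\kappa=(4r+3)(M+4r)$. The first term is then $|\tau|^{-k}$. Since $\kappa$ and $\delta$ do not depend on $m$, we conclude by taking $m\ge k/(\kappa\delta)$.
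\end{proof}

\begin{lemma}\label{lem:smooth}
Let $k\ge1$ and $L\ge1$. Suppose that $|f_i|\le L$ and $\int_\Lambda|f_i|\le1$ for $1\le i\le N$. If $N$ is large, depending on $k$, then
\begin{equation}\label{eq:fourier}
\Big|\int e^{\mathrm it\HH_N}\prod_if_i(x_i)\,dX\Big|\le C_{k,L}\Big(1+\frac{|t|}{N^2}\Big)^{-k},\qquad t\in\R .
\end{equation}
Moreover, the image of $\prod_if_i(x_i)\,dX$ under $\HH_N$ has a density $p\in C^k(\R)$, and $\|p^{(j)}\|_\infty\le C_{k,L}N^{2j+2}$ for $j\le k$.
\end{lemma}

\begin{proof}
Choose $I\subset I_N$ with $2n(k)$ elements, split it into halves $I'$ and $I''$, and freeze the vortices outside $I$. Then $N^2\HH_N$ is the sum of $\sum_{i\in I',j\in I''}a_ia_jG(x_i,x_j)$, a function of $(x_i)_{i\in I'}$ and a function of $(x_j)_{j\in I''}$. Lemma~\ref{lem:osc} gives
\begin{equation}\label{eq:frozen}
\Big|\int e^{\mathrm it\HH_N}\prod_{i\in I}f_i(x_i)\,dx_i\Big|\le CL^{2n(k)}\Big(1+\frac{|t|}{N^2}\Big)^{-k}.
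\end{equation}
Integration over the frozen variables yields \eqref{eq:fourier}. The last statement follows by Fourier inversion from \eqref{eq:fourier} with exponent $k+2$.
\end{proof}

The coarea formula identifies such densities with integrals against $\nu^N_E$ only for almost every $E$. We now show that no energy is exceptional.

\begin{lemma}\label{lem:nu}
The following holds for large $N$.
\begin{enumerate}[(i)]
\item For $\varphi\in C(\Lb^N)$, the function $E\mapsto\int\varphi\,d\nu^N_E$ is finite and continuous on $\R$. It is the density of the image of $\varphi\,dX$ under $\HH_N$.
\item If $I\subset I_N$ has $2n(2)$ elements, the marginal of $\nu^N_E$ on the coordinates outside $I$ has a density bounded by $CN^2$.
\end{enumerate}
In particular, for each $k$ and large $N$, we have $\Omega_N\in C^k(\R)$ and $\|\Omega_N^{(j)}\|_\infty\le CN^{2j+2}$ for $j\le k$.
\end{lemma}

\begin{proof}
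Let $\varphi$ be a linear combination of tensor products of continuous functions. By Lemma~\ref{lem:smooth}, the image of $\varphi\,dX$ has a bounded continuous density $p_\varphi$. The map $\varphi\mapsto p_\varphi$ is linear and positive, and $|p_\varphi|\le\|\varphi\|_\infty\,p_1$. By the Stone--Weierstrass theorem all this extends to $\varphi\in C(\Lb^N)$. Hence $p_\varphi(E)=\int\varphi\,d\tilde\nu_E$ for a finite measure $\tilde\nu_E$ on $\Lb^N$. These measures satisfy (i). They satisfy (ii) because, by \eqref{eq:frozen} with $k=2$, the conditional density of $\HH_N$ given $(x_i)_{i\notin I}$ is at most $CN^2$.

It remains to prove that $\tilde\nu_E=\nu^N_E$. Let $\varphi$ have compact support in the open set $O=\{X\in\Lambda^N_*:\nabla\HH_N\ne0\}$. Then $\int\varphi\,d\nu^N_E$ is continuous in $E$, and it equals $p_\varphi(E)$ by the coarea formula. So we only have to show that $\tilde\nu_E$ is carried by $O$.

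By (ii), the marginals of $\tilde\nu_E$ of order at most four are absolutely continuous. Thus $\tilde\nu_E$ is carried by $\Lambda^N_*$. Choose four indices in $I_N$ and apply Step~1 of Lemma~\ref{lem:osc} with $r=2$. We see that, $\tilde\nu_E$-almost everywhere, the Hessian of $\HH_N$ has an invertible $4\times4$ block, and so has rank at least three.

Consider a critical point where the rank is at least three. The Morse lemma with parameters gives local coordinates $(u,v)$, with $u\in\R^3$, in which
\[
\HH_N=\pm(u_1^2+u_2^2)\pm u_3^2+f(v).
\]
The image of the planar Lebesgue measure under $u_1^2+u_2^2$ has density at most $\pi$. Hence, in a small neighbourhood of the point, the open set $\{|u_3|<\delta\}$ has $\tilde\nu_E$-measure at most $C\delta$. It contains all the critical points of this neighbourhood, for every $\delta>0$. Countably many such neighbourhoods suffice, so the critical set is $\tilde\nu_E$-negligible.
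\end{proof}

Next we compare the energy surface with a shell. For $\UU\subset\PPP$, let $\UU^r$ be its closed $r$-neighbourhood.

\begin{lemma}\label{lem:shell}
Let $r,\eta,K>0$ and $L\ge1$. For large $N$, the following holds for all $E\in\R$, all open $\UU\subset\PPP$ and all $\rho\in\RR$ with $\rho\le L$:
\[
\int_{\{\mu^N_X\in\UU\}}\rho^{\otimes N}d\nu^N_E\le e^{\eta N}\int_{\{\mu^N_X\in\UU^r,\ |\HH_N-E|\le\eta\}}\rho^{\otimes N}dX+e^{-KN}.
\]
\end{lemma}

\begin{proof}
Partition $\Lb$ into $m$ Borel cells of diameter at most $r$. Let $W$ be the union of those products of $N$ cells which meet the open set $O=\{\mu^N_X\in\UU\}$. Then $O\subset W\subset\{\mu^N_X\in\UU^r\}$. We apply Lemma~\ref{lem:smooth} to each product of cells. It shows that the image of $\mathbf 1_W\rho^{\otimes N}dX$ has a density $p\in C^k$ with $\|p^{(k)}\|_\infty\le Cm^NN^{2k+2}$.

If $\varphi$ is continuous and $0\le\varphi\le\mathbf 1_O$, then $\int\varphi\rho^{\otimes N}d\nu^N_E\le p(E)$ for almost every $E$, and so for every $E$ by continuity. The left-hand side in the statement is therefore at most $p(E)$. Lemma~\ref{lem:interp} with $h=e^{-\eta N/2}$ gives
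\[
p(E)\le Ce^{\eta N/2}\int_{E-h}^{E+h}p+Cm^NN^{2k+2}e^{-k\eta N/2}.
\]
It suffices to choose $k$ such that $k\eta/2>K+\log m$.
\end{proof}

\section{Chaotic sequences on the energy surface}\label{sec:chaos}

The estimate \eqref{eq:fourier} is useful only for $|t|\gg N^2$, whereas the Central Limit Theorem concerns $|t|\sim\sqrt N$. We fill the gap by an integration by parts.

\subsection{Preliminary results}
For $\xi\in C^\infty_c(\Lambda;\R^2)$, set $\LL=\sum_i\xi(x_i)\cdot\nabla_{x_i}$. For $j\ge1$ let $K_j=(\xi(x)\cdot\nabla_x+\xi(y)\cdot\nabla_y)^jG$, extended by zero on the diagonal, and let
\[
\DD_\xi(\mu)=\frac12\iint aa'K_1(x,x')\,d\mu(a,x)\,d\mu(a',x').
\]

\begin{lemma}\label{lem:flow}
\begin{enumerate}[(i)]
\item For $j\ge1$ we have $|\LL^j\HH_N|\le C_j$ on $\Lambda^N_*$. Moreover $\LL\HH_N=\DD_\xi(\mu^N_X)+O(1/N)$, uniformly in $X$.
\item The function $\DD_\xi:\PPP\to\R$ is continuous at each $\mu$ with $\Ent(\mu)<\infty$.
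\item If $\rho\in\RR$, then $\DD_\xi(\rho)=\int\omega\,\xi\cdot\nabla\psi$. If also $\EE(\rho)>0$, there is $\xi$ with $\DD_\xi(\rho)=1$.
\item Let $\rho\in\RR$ and $Y=\sum_i(\Div\xi+\xi\cdot\nabla_x\log\rho)(a_i,x_i)$. If $u$ is smooth on $\Lambda^N_*$, and $u$ and $\LL u$ are bounded, then $\int(\LL u+Yu)\,\rho^{\otimes N}dX=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_s$ be the flow of $\xi$ on $\R^2$, so that $K_j(x,y)=\partial_s^jG(\phi_sx,\phi_sy)|_{s=0}$. We have $\phi_sx-\phi_sy=M_s(x,y)(x-y)$, where the matrix $M_s(x,y)=\int_0^1D\phi_s(y+\theta(x-y))\,d\theta$ is smooth and $M_0=\mathrm{Id}$. Hence the $s$-derivatives of $\log|\phi_sx-\phi_sy|$ at $s=0$ are bounded. The contribution of $g$ vanishes unless $x$ or $y$ lies in $\supp\xi$, and there $g$ is smooth up to the boundary. So $K_j$ is bounded, and continuous off the diagonal. As $(\xi\cdot\nabla)^jR$ is bounded, (i) follows. So does (ii), because $\mu\otimes\mu$ does not charge $\{x=x'\}$.

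The formula in (iii) follows from the symmetry of $G$. If $\EE(\rho)>0$, then $\omega=-\Delta\psi$ does not vanish on some open set, where $\psi$ is not constant. We can then take for $\xi$ a multiple of $\chi\,\omega\nabla\psi$, with a suitable cutoff $\chi\ge0$. For (iv), make the change of variables $x_i\mapsto\phi_sx_i$ in $\int u\rho^{\otimes N}dX$ and differentiate at $s=0$.
\end{proof}

We shall use (iv) as follows. Let $\theta$ be smooth on $\Lambda^N_*$ and supported in $\{\LL\HH_N\ge1/4\}$, with all the $\LL^j\theta$ bounded. Define
\[
Tu=\LL\Big(\frac u{\LL\HH_N}\Big)+\frac{Yu}{\LL\HH_N}.
\]
Let $f$ be smooth on $\R$ and bounded with all its derivatives. Since $\LL[f(\HH_N)]=f'(\HH_N)\,\LL\HH_N$, we obtain
\begin{equation}\label{eq:ipp}
\int\theta\,f^{(j)}(\HH_N)\,\rho^{\otimes N}dX=(-1)^j\int(T^j\theta)\,f(\HH_N)\,\rho^{\otimes N}dX .
\end{equation}

In the rest of this section, $\rho_N,\rho\in\RR$ and $\EE(\rho)>0$. We suppose that $\rho_N\to\rho$ uniformly, together with the $x$-derivatives of order at most two. Hoeffding's inequality, applied to finitely many test functions, shows that for every $r>0$ there is $c>0$ such that, for large $N$,
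\begin{equation}\label{eq:conc}
\int_{\{W_1(\mu^N_X,\rho)\ge r\}}\rho_N^{\otimes N}dX\le e^{-cN}.
\end{equation}

\subsection{Asymptotic behaviour of $Z_N$}
For $\mu$ of finite entropy and density $\rho$, set
\begin{equation}\label{eq:sigma}
w_\mu(a,x)=a\Big(\psi(x)-\int\psi(y)\rho(a,y)\,dy\Big),\qquad\sigma^2(\mu)=\int w_\mu^2\,d\mu .
\end{equation}
In the present case $\sigma^2=\sigma^2(\rho)>0$, because $\rho>0$, $\psi$ is not constant and $\alpha\ne\delta_0$.

\begin{thm}[Local Central Limit Theorem]\label{thm:clt}
Uniformly in $E\in\R$,
\[
Z_N(\rho_N;E)=\sqrt{\frac N{2\pi\sigma^2}}\,\bigg[\exp\Big(-\frac{N(E-e_N(\rho_N))^2}{2\sigma^2}\Big)+o(1)\bigg].
\]
\end{thm}

\begin{proof}
Expectations are taken with respect to $\rho_N^{\otimes N}$. By Lemma~\ref{lem:nu}, $Z_N(\rho_N;\cdot)$ is the continuous density of $\HH_N$. Let $\varphi_N$ be the characteristic function of $\sqrt N(\HH_N-e_N(\rho_N))$. By Fourier inversion, it is enough to show that $\varphi_N(s)\to e^{-\sigma^2s^2/2}$ in $L^1(\R)$.

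\medskip\noindent{\it Step 1. Pointwise convergence.}
Let $\psi_{N,i}=\frac1N\sum_{j\ne i}a_j\int G(\cdot,y)\rho_N(a_j,y)\,dy$. These functions tend to $\psi$ uniformly in $x$ and $i$. Hoeffding's decomposition reads
\[
\HH_N-e_N(\rho_N)=\frac1N\sum_ia_i\big(\psi_{N,i}(x_i)-\E\psi_{N,i}(x_i)\big)+r_N .
\]
The remainder $r_N$ consists of the doubly centred pair terms, which are mutually orthogonal, and of the centred self-energies. Since $G$ and $R$ are square integrable, $\E r_N^2=O(N^{-2})$. The variables in the first sum are independent and bounded, and their average variance tends to $\sigma^2$. Lindeberg's theorem gives $\varphi_N(s)\to e^{-\sigma^2s^2/2}$.

\medskip\noindent{\it Step 2. Domination.}
Take $\xi$ with $\DD_\xi(\rho)=1$. Let $\theta=\chi(\LL\HH_N)$, where $\chi:\R\to[0,1]$ is smooth, vanishes below $1/4$ and equals one above $1/2$. By Lemma~\ref{lem:flow} and \eqref{eq:conc}, $\E(1-\theta)\le e^{-cN}$. Lemma~\ref{lem:flow}(i) also gives $|T^2\theta|\le C(1+Y^2+|\LL Y|)$. Now $Y$ is a sum of $N$ independent bounded centred variables, and $|\LL Y|\le CN$. Hence $\E|T^2\theta|\le CN$, and \eqref{eq:ipp} with $j=2$ yields
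\[
|\E e^{\mathrm it\HH_N}|\le CNt^{-2}+e^{-cN}.
\]
For $|t|\le N^4$ the right-hand side is at most $CNt^{-2}$. For $|t|\ge N^4$, \eqref{eq:fourier} with $k=4$ gives the bound $CN^8t^{-4}\le Ct^{-2}$. Thus $|\varphi_N(s)|\le\min(1,Cs^{-2})$, and dominated convergence applies.
\end{proof}

\subsection{Conditioned tensor product}
We can now prove a precise form of the chaoticity claimed in Theorem~\ref{thm:FN}.

\begin{thm}\label{thm:cond}
Let $E_N=e_N(\rho_N)+O(N^{-1/2})$. Then $c\sqrt N\le Z_N(\rho_N;E_N)\le C\sqrt N$ for large $N$. For every $r>0$ there is $c'>0$ such that $F^N=[\rho_N^{\otimes N}]_{E_N}$ satisfies, for large $N$,
\[
F^N\big(W_1(\mu^N_X,\rho)>2r\big)\le e^{-c'N}.
\]
\end{thm}

\begin{proof}
The bounds on $Z_N$ follow from Theorem~\ref{thm:clt}. Let $c$ be the constant in \eqref{eq:conc}. Lemma~\ref{lem:shell} with $\UU=\{W_1(\cdot,\rho)>2r\}$ and $\eta=K=c/2$ bounds the probability by $2e^{-cN/2}/Z_N(\rho_N;E_N)$.
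\end{proof}

\section{Mean field limit and entropic chaos}\label{sec:entropy}

\subsection{The variational problem}
For identical vortices this problem is studied in \cite{CLMP2}. We give proofs that cover a general law $\alpha$.

\begin{lemma}\label{lem:tilt}
Let $\Ent(\mu)<\infty$ and $\EE(\mu)>0$. For small $|s|$ set $\mu_s=(1+sw_\mu)\mu$, with $w_\mu$ as in \eqref{eq:sigma}. Then $\sigma^2(\mu)>0$ and $\EE(\mu_s)=\EE(\mu)+\sigma^2(\mu)s+O(s^2)$. Moreover $s\mapsto\Ent(\mu_s)$ is finite and differentiable at $0$.
\end{lemma}

\begin{proof}
The function $w_\mu$ is bounded by Lemma~\ref{lem:energy}, and $\mu_s$ has first marginal $\alpha$. Only the positivity of $\sigma^2(\mu)$ needs an argument.

Let $Z$ be the union of the level sets of $\psi$ that have positive area; there are countably many of them. If $\sigma^2(\mu)=0$, then $\rho(a,\cdot)$ is carried by $Z$ for $\alpha$-almost every $a\ne0$. Thus $\omega=0$ almost everywhere outside $Z$. On the other hand $\omega\in L\log L$, so $\psi\in W^{2,1}_{\rm loc}$ by the Calder\'on--Zygmund theorem \cite[Chapter II]{Ste}. The gradient of a Sobolev function vanishes almost everywhere on each of its level sets. Using this twice, we get $\omega=-\Delta\psi=0$ almost everywhere on $Z$. Hence $\omega=0$, which contradicts $\EE(\mu)>0$.
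\end{proof}

\begin{lemma}\label{lem:var}
Let $E>0$.
\begin{enumerate}[(i)]
\item $J_E$ is lower semicontinuous, $S(E)$ is finite, and $\MM_E$ is nonempty and compact.
\item Each $\mu\in\MM_E$ belongs to $\RR$ and solves \eqref{eq:MF} for a unique $\beta=\beta(\mu)$. As $E'\to E$,
\begin{equation}\label{eq:sub}
S(E')\ge S(E)+\beta(\mu)(E'-E)+o(|E'-E|).
\end{equation}
\item $\beta(\mu)<0$ if $E>E_*$, and $\beta(\mu)>0$ if $E<E_*$. If $E\le E_*$, then $\MM_E$ is a single point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sublevel sets of $\Ent$ are compact, and $\EE$ is continuous on them by Lemma~\ref{lem:energy}. So we only need one measure of finite entropy and energy $E$. The energies of such measures form an interval, by continuity along segments. It is unbounded, as one sees by placing the positive and the negative circulations in small discs around two distinct points. Spreading all the vortices uniformly over a boundary layer of width $\delta$ gives $\EE=\frac12\|\omega\|_{H^{-1}}^2=O(\delta)$, by Hardy's inequality. The interval thus contains $(0,\infty)$.

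(ii) Write $\sigma^2=\sigma^2(\mu)$, and define $\beta$ by $\Ent(\mu_s)=\Ent(\mu)-\beta\sigma^2s+o(s)$. Using $\mu_s$ as a competitor at the energy $\EE(\mu_s)$ gives \eqref{eq:sub}.

Let $\Ent(\mu')<\infty$ and $b(\mu')=\int a\psi\,d(\mu'-\mu)$. By the implicit function theorem, the measure $(1-\eps)\mu_s+\eps\mu'$ has energy $E$ for some $s=-\eps b(\mu')/\sigma^2+o(\eps)$. By convexity, its entropy is at most
\[
\Ent(\mu)+\eps\big(\Ent(\mu')-\Ent(\mu)+\beta b(\mu')\big)+o(\eps).
\]
Since $\mu$ is a minimizer, we obtain
\begin{equation}\label{eq:EL}
\Ent(\mu')-\Ent(\mu)+\beta\,b(\mu')\ge0 .
\end{equation}
Up to an additive constant, the left-hand side is the relative entropy of $\mu'$ with respect to the density in \eqref{eq:MF}. As it is minimal at $\mu'=\mu$, this density is that of $\mu$. Since $\psi$ is bounded, elliptic regularity shows that it is smooth on $\Lb$, and so $\mu\in\RR$. The number $\beta$ is unique because $\psi$ is not constant and $\alpha\ne\delta_0$.

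(iii) The Green operator is positive, so $b(\mu')\le\EE(\mu')-E$. Let $E\ne E_*$ and $\mu_*=\alpha\otimes dx$. Then \eqref{eq:EL} gives $\beta\,b(\mu_*)\ge\Ent(\mu)>0$. If $E>E_*$, then $b(\mu_*)<0$, and so $\beta<0$.

Let $E<E_*$, and suppose that $b(\mu_*)<0$. Along the segment from $\mu$ to $\mu_*$ the energy first decreases and ends above $E$. It returns to $E$ at an interior point, where $\Ent$ is smaller than at $\mu$, which is impossible. Hence $\beta>0$. If now $\mu'\in\MM_E$, then $H(\mu'|\mu)=\beta\,b(\mu')\le0$, so $\mu'=\mu$. Finally, $\MM_{E_*}=\{\mu_*\}$.
\end{proof}

\subsection{Large deviations}
We first show that close encounters cannot carry a macroscopic part of the energy. Step~2 below uses Jensen's inequality in the manner of Brezis and Merle \cite{BM}.

\begin{lemma}\label{lem:super}
Let $\Ent(\mu)<\infty$ and $\eps,K>0$. There is $r>0$ such that, for large $N$,
\[
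\Prob\big(W_1(\mu^N_X,\mu)\le r,\ |\HH_N-\EE(\mu)|>\eps\big)\le e^{-KN}.
\]
\end{lemma}

\begin{proof}
Let $\lambda\geq1$ be a constant, to be chosen in terms of $\Lambda$, $\eps$ and $K$ only.

\medskip\noindent{\it Step 1. Truncation.}
For $0<\delta<\mathsf d$, let $\chi_\delta(x,y)\in[0,1]$ be continuous, equal to one for $|x-y|\le\delta$ and to zero for $|x-y|\ge2\delta$. The kernels
\[
G_\delta=(1-\chi_\delta)G,\qquad k_\delta=\chi_\delta\log\frac{\mathsf d}{\max(|x-y|,\delta)}
\]
are continuous on $\Lb^2$, and $0\le G-G_\delta\le k_\delta+\log_+(\delta/|x-y|)$. Let $\EE_\delta$ be the energy defined with $G_\delta$, and let $U=\sum_{j<i}\log_+(\delta/|x_i-x_j|)$. Then
\[
|\HH_N-\EE(\mu)|\le|\EE_\delta(\mu^N_X)-\EE(\mu)|+\iint k_\delta\,d\mu^N_Xd\mu^N_X+\frac U{N^2}+\frac1{N^2}\sum_i|R(x_i)| .
\]
By Lemma~\ref{lem:energy}, we can take $\delta$ and then $r$ so small that the first two terms add up to at most $\eps/2$ whenever $W_1(\mu^N_X,\mu)\le r$. The $x$-marginal of $\mu$ has no atoms. So we can also arrange that, in this case, every disc of radius $2\delta$ contains at most $N/\lambda$ vortices.

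By \eqref{eq:G} we have $\int e^{\pi|R|}<\infty$. The last term therefore exceeds $\eps/4$ with probability at most $C^Ne^{-\pi\eps N^2/4}$.

\medskip\noindent{\it Step 2. The term $U$.}
Let $A_i$ be the event that each disc of radius $2\delta$ contains at most $N/\lambda$ of the points $x_1,\dots,x_i$. These events decrease with $i$. Suppose that $A_{i-1}$ holds, and let $Q$ be a square of side $\delta$. The set $P$ of indices $j<i$ with $\dist(x_j,Q)<\delta$ has at most $N/\lambda$ elements. For $x\in Q$, Jensen's inequality gives
\[
\exp\Big(\frac\lambda N\sum_{j<i}\log_+\frac\delta{|x-x_j|}\Big)\le1+\frac1{|P|}\sum_{j\in P}\frac\delta{|x-x_j|},
\]
the last term being absent if $P$ is empty. The integral over $Q$ is at most $C\delta^2$, and $O(\delta^{-2})$ squares cover $\Lambda$. So the integral over $\Lambda$ is bounded by a constant $C_\Lambda$ that depends neither on $\delta$ nor on $\lambda$.

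Integrating successively in $x_N,\dots,x_1$, we obtain $\int_{A_N}e^{\lambda U/N}dX\le C_\Lambda^N$. Hence
\[
\Prob(A_N,\ U>\eps N^2/4)\le C_\Lambda^Ne^{-\lambda\eps N/4},
\]
and we choose $\lambda$ such that $\lambda\eps/4>K+\log C_\Lambda$.
\end{proof}

The next theorem is a precise version of points (i) and (ii) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:ldp}
Let $E_N\to E>0$. If $\mathcal F\subset\PPP$ is closed and $\mathcal O\subset\PPP$ is open, then
\begin{align*}
\limsup_{N\to\infty}\frac1N\log\nu^N_{E_N}(\mu^N_X\in\mathcal F)&\le-\inf_{\mathcal F}J_E,\\
\liminf_{N\to\infty}\frac1N\log\nu^N_{E_N}(\mu^N_X\in\mathcal O)&\ge-\inf_{\mathcal O}J_E .
\end{align*}
\end{thm}

\begin{proof}
{\it Step 1. Upper bound.}
Let $\mu\in\PPP$ and $K<J_E(\mu)$. We claim that for some $r,\eta_0>0$ and all large $N$,
\begin{equation}\label{eq:thick}
\Prob\big(W_1(\mu^N_X,\mu)\le2r,\ |\HH_N-E|\le2\eta_0\big)\le e^{-KN}.
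\end{equation}
If the first marginal of $\mu$ is not $\alpha$, the event is empty for small $r$ and large $N$. If $\Ent(\mu)\le K$, then $\EE(\mu)\ne E$ and Lemma~\ref{lem:super} applies.

In the remaining case $K<H(\mu|\alpha\otimes dx)$. The dual formula for the entropy then gives a continuous $f$ with $\int f\,d\mu-\log\iint e^fd\alpha\,dx>K$. By the inequality of arithmetic and geometric means,
\[
\int e^{\sum_if(a_i,x_i)}dX\le\Big(\frac1N\sum_i\int e^{f(a_i,x)}dx\Big)^N=\Big(\iint e^fd\alpha\,dx+o(1)\Big)^N,
\]
and \eqref{eq:thick} follows from Markov's inequality.

We combine \eqref{eq:thick} with Lemma~\ref{lem:shell} for $\rho=1$ and an arbitrarily small $\eta\le\eta_0$. This gives
\[
\limsup_{N\to\infty}\frac1N\log\nu^N_{E_N}\big(W_1(\mu^N_X,\mu)<r\big)\le-K .
\]
If $K<\inf_{\mathcal F}J_E$, finitely many such balls cover the compact set $\mathcal F$. The upper bound follows.

\medskip\noindent{\it Step 2. Trial states.}
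Let $\mu\in\mathcal O$ with $J_E(\mu)<\infty$, let $B\subset\mathcal O$ be an open ball around $\mu$, and let $\eta>0$. By Lemmas~\ref{lem:tilt} and~\ref{lem:dense}, there are $\rho^0,\rho^1\in\RR\cap B$ with
\[
\EE(\rho^0)<E<\EE(\rho^1),\qquad\Ent(\rho^0),\ \Ent(\rho^1)\le\Ent(\mu)+\eta .
\]
By convexity, $\rho^s=(1-s)\rho^0+s\rho^1$ lies in $B$ and obeys the same entropy bound for $0\le s\le1$. The continuous functions $s\mapsto e_N(\rho^s)$ converge uniformly to $s\mapsto\EE(\rho^s)$. So for large $N$ there is $s_N$ with $e_N(\rho^{s_N})=E_N$. We may argue along a subsequence that realizes the lower limit and on which $s_N\to s$. Set $\rho_N=\rho^{s_N}$ and $\rho=\rho^s$. Then $\EE(\rho)=E$, and Theorem~\ref{thm:cond} applies to $F^N=[\rho_N^{\otimes N}]_{E_N}$.

\medskip\noindent{\it Step 3. Lower bound.}
Choose an open ball $B'\subset B$ around $\rho$ such that $\int\log\rho\,d\mu'\le\Ent(\rho)+\eta$ for all $\mu'\in B'$. For large $N$ we then have $\rho_N^{\otimes N}\le e^{N(\Ent(\mu)+3\eta)}$ on $\{\mu^N_X\in B'\}$. Therefore
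\[
\nu^N_{E_N}(\mu^N_X\in\mathcal O)\ge e^{-N(\Ent(\mu)+3\eta)}\,Z_N(\rho_N;E_N)\,F^N(\mu^N_X\in B').
\]
The product of the last two factors tends to infinity, and $\eta$ is arbitrary.
\end{proof}

\subsection{Entropic chaos}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Point (i) is Theorem~\ref{thm:ldp} with $\mathcal F=\mathcal O=\PPP$, together with Lemma~\ref{lem:var}. Dividing by $\Omega_N(E_N)$ gives (ii). Point (iii) and the chaoticity in (iv) follow from (ii) and Lemma~\ref{lem:var}.

Let $I$ be as in Lemma~\ref{lem:nu}(ii). The density of $\gamma^N_{I^c}$ is at most $CN^2/\Omega_N(E_N)$, and $\log\rho$ is bounded. Hence
\[
\frac1NH\Big(\gamma^N_{I^c}\,\Big|\,\bigotimes_{i\notin I}\rho(a_i,\cdot)\Big)\le-S_N(E_N)-\int\Big(\int\log\rho\,d\mu^N_X\Big)d\gamma^N_{E_N}+\frac{C\log N}N .
\]
The right-hand side tends to $-S(E)-\Ent(\rho)=0$. The relative entropy with respect to a product measure is superadditive. For identical vortices, the left-hand side is thus at least $N^{-1}\lfloor(N-|I|)/\ell\rfloor\,H(\gamma^N_\ell|\rho(1,\cdot)^{\otimes\ell})$, which proves the last claim.
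\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FN}]
Set $E=\EE(\rho)$. By Theorem~\ref{thm:cond}, the measure $F^N=[\rho^{\otimes N}]_{E_N}$ is well defined and $\rho$-chaotic. Moreover
\[
\frac1NH(F^N|\gamma^N_{E_N})=\int\Big(\int\log\rho\,d\mu^N_X\Big)dF^N-\frac1N\log Z_N(\rho;E_N)+S_N(E_N).
\]
By Theorems~\ref{thm:cond} and~\ref{thm:main}, the three terms tend to $\Ent(\rho)$, $0$ and $S(E)$.
\end{proof}

\section{Application to negative temperatures}\label{sec:temp}

\subsection{Macroscopic energies}

\begin{proof}[Proof of Theorem~\ref{thm:temp} (i)]
The regularity of $\Omega_N$ was obtained in Lemma~\ref{lem:nu}.

\medskip\noindent{\it Step 1. Localization.}
For $\mu\in\MM_E$ and any $\xi$, an integration by parts in \eqref{eq:MF} and Lemma~\ref{lem:flow}(iii) give
\begin{equation}\label{eq:beta}
\int\Div\xi\,d\mu=\beta(\mu)\,\DD_\xi(\mu).
\end{equation}
For each $\mu\in\MM_E$ we choose $\xi$ with $\DD_\xi(\mu)=1$. Then \eqref{eq:beta} and Lemma~\ref{lem:flow}(ii) show that $\beta$ is continuous on $\MM_E$. So $\beta_\pm(E)$ are finite and attained.

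Fix $\eps>0$. By Lemma~\ref{lem:flow} and \eqref{eq:beta}, each $\mu\in\MM_E$ has an open neighbourhood $\UU_\mu$ such that, for large $N$,
\begin{equation}\label{eq:local}
\mu^N_X\in\UU_\mu\quad\Longrightarrow\quad\LL\HH_N\ge\frac12\quad\text{and}\quad\bigg|\frac{\int\Div\xi\,d\mu^N_X}{\LL\HH_N}-\beta(\mu)\bigg|\le\eps .
\end{equation}
Smooth test functions generate the topology of $\PPP$. Hence there is $b_\mu:\PPP\to[0,1]$, supported in $\UU_\mu$ and equal to one near $\mu$, which is a smooth function of finitely many integrals of smooth functions. By compactness we can select $\mu_1,\dots,\mu_m\in\MM_E$ such that $\Theta_0=\prod_j(1-b_{\mu_j})$ vanishes near $\MM_E$. For $j\ge1$ let $\Theta_j=b_{\mu_j}\prod_{l<j}(1-b_{\mu_l})$. Set
\[
\theta_j(X)=\Theta_j(\mu^N_X),\qquad p_j(E')=\int\theta_j\,d\nu^N_{E'},\qquad\text{so that}\quad\Omega_N=\sum_{j=0}^mp_j .
\]

\medskip\noindent{\it Step 2. The main terms.}
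Let $j\ge1$. We use \eqref{eq:ipp} with $\rho=1$ and with the field $\xi$ attached to $\mu_j$, so that $Y=N\int\Div\xi\,d\mu^N_X$. It says that the distribution $p_j^{(l)}$ is the image of $(T^l\theta_j)\,dX$ under $\HH_N$. The functions $\LL^l\theta_j$ and $\LL^lY/N$ are bounded uniformly in $N$, so $|T^l\theta_j|\le C_lN^l$. Thus $p_j$ is smooth, and
\begin{equation}\label{eq:pj}
|p_j^{(l)}|\le C_lN^l\,\Omega_N\le C_lN^{l+2}.
\end{equation}
For $l=1$, \eqref{eq:local} gives the sharper bound $|T\theta_j-N\beta(\mu_j)\theta_j|\le\eps N\theta_j+C$. Therefore
\begin{equation}\label{eq:pj'}
|p_j'-N\beta(\mu_j)p_j|\le\eps Np_j+C\,\Omega_N .
\end{equation}
This holds almost everywhere, and then everywhere by continuity.

\medskip\noindent{\it Step 3. The remainder.}
The support of $\Theta_0$ is compact and disjoint from $\MM_E$. On it, $J_E\ge-S(E)+3c$ for some $c>0$. Let $h=e^{-cN}$. We apply Theorem~\ref{thm:ldp} at a maximum point of $p_0$ on $[E_N-h,E_N+h]$. It shows that $p_0\le e^{N(S(E)-2c)}$ on this interval for large $N$. By Lemma~\ref{lem:nu} and \eqref{eq:pj} we also have $\|p_0^{(k)}\|_\infty\le CN^{2k+2}$. Lemma~\ref{lem:interp} then yields
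\[
|p_0'(E_N)|\le Ce^{N(S(E)-c)}+CN^{2k+2}e^{-(k-1)cN}.
\]
Choose $k$ with $(k-1)c>c-S(E)$. Since $\Omega_N(E_N)=e^{NS(E)+o(N)}$, both $p_0(E_N)$ and $p_0'(E_N)$ are $o(\Omega_N(E_N))$. Summing \eqref{eq:pj'} over $j$, we get
\[
\bigg|\beta_N(E_N)-\sum_{j=1}^m\frac{p_j(E_N)}{\Omega_N(E_N)}\,\beta(\mu_j)\bigg|\le\eps+o(1).
\]
The weights are nonnegative and their sum tends to one. As $\eps$ is arbitrary, (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:temp} (ii) and (iii)]
Suppose that $\beta_-(E)<b<\beta_+(E)$ for some rational $b$. By \eqref{eq:sub}, $E$ is a strict local minimum of $E'\mapsto S(E')-bE'$. A function has at most countably many strict local minima. Hence $\beta_-=\beta_+$ outside a countable set.

Let $\beta_-(E)=\beta_+(E)=\beta$, and let $\eps>0$. Point (i) holds for every sequence $E_N\to E$. So there is a fixed neighbourhood of $E$ on which $|\beta_N-\beta|\le\eps$ for all large $N$. Integrating and letting $N\to\infty$, we find $|S(E')-S(E)-\beta(E'-E)|\le\eps|E'-E|$ there. This proves (ii).

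By Lemma~\ref{lem:var}(iii), and since the extrema are attained, $\beta_+(E)<0$ for $E>E_*$ and $\beta_-(E)>0$ for $0<E<E_*$. If (iii) failed, a convergent sequence of energies would contradict (i).
\end{proof}

\subsection{Neutral systems}
Here the energy fluctuates on the scale $1/N$, and we need to improve \eqref{eq:fourier} accordingly. The proof uses the symmetrization of G\"otze \cite{Got}.

\begin{lemma}\label{lem:mid}
For every $k$ and large $N$, we have $\big|\int e^{\mathrm isN\HH_N}dX\big|\le C_k(1+|s|)^{-k}$ for all $s\in\R$.
\end{lemma}

\begin{proof}
If $|s|\ge N^2$, then $|s|/N\ge|s|^{1/2}$, and \eqref{eq:fourier} with exponent $2k$ applies. So let $1\le s\le N^2$.

\medskip\noindent{\it Step 1. Symmetrization.}
Fix disjoint closed discs $B_1,B_2\subset\Lambda$. We condition on the list of the vortices that lie in each of them. Except with probability $e^{-cN}$, there are sets $I',I''\subset I_N$ of $n=\lfloor c'N\rfloor$ vortices lying in $B_1$ and in $B_2$. These vortices are then independent and uniform in their discs, and we freeze all the others. By the Cauchy--Schwarz inequality in $(x_j)_{j\in I''}$, the squared modulus of the conditional expectation of $e^{\mathrm isN\HH_N}$ is at most
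\begin{equation}\label{eq:sym}
\E\prod_{j\in I''}\bigg|\frac1{|B_2|}\int_{B_2}e^{\mathrm i\tau_jW(y)}dy\bigg|,\qquad W=\frac1{\sqrt n}\sum_{i\in I'}a_i\big(G(x_i,\cdot)-G(x_i',\cdot)\big).
\end{equation}
Here $\tau_j=sa_j\sqrt n/N$, and the $x_i,x_i'$ are independent and uniform in $B_1$.

\medskip\noindent{\it Step 2. The random function $W$.}
Set $u=s^{-1/48}\in[N^{-1/24},1]$, and fix $l\ge3$. Each derivative of $W$ at a point of $B_2$ is a normalized sum of independent bounded centred variables. The Sobolev embedding therefore gives $\E\|W\|_{C^2(B_2)}^l\le C_l$. So $\|W\|_{C^2(B_2)}\le1/u$, except with probability $C_lu^l$.

Fix distinct interior points $y_1,\dots,y_l$ of $B_2$, and let $x$ be uniform in $B_1$. The bounded vector $(\partial_1G(x,\cdot)(y_m))_{m\le l}$ has an invertible covariance matrix. Indeed, a linear combination of its components that is constant on $B_1$ is constant on $\Lambda\setminus\{y_1,\dots,y_l\}$, being harmonic, and the poles force its coefficients to vanish. Thus $V=\sqrt n\,(\partial_1W(y_m))_{m\le l}$ satisfies $|\E e^{\mathrm iz\cdot V}|\le e^{-cn|z|^2}$ for small $|z|$. With $L=u\sqrt{ln}$, which is large, Esseen's concentration inequality \cite[Chapter 7]{TV} gives
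\[
\mathrm{Prob}(|V|\le L)\le C_lL^l\int_{|z|\le1/L}|\E e^{\mathrm iz\cdot V}|\,dz\le C_lu^l .
\]

So, except with probability $C_lu^l$, we have $\|W\|_{C^2(B_2)}\le1/u$ and $|\partial_1W(y_m)|\ge u$ for some $m$. In that case $u/2\le|\partial_1W|\le1/u$ on a square $Q\subset B_2$ of side $cu^2$, with sides parallel to the axes.

\medskip\noindent{\it Step 3. Conclusion.}
On an interval of length $d$ we have $\int(1-\cos(\tau v-\vartheta))\,dv\ge cd\min(1,\tau^2d^2)$, for every $\vartheta$. On each horizontal segment of $Q$ we use the variable $v=W(y)$, which covers an interval of length at least $cu^3$. We get
\[
\int_Q\big(1-\cos(\tau W-\vartheta)\big)\,dy\ge cu^2\cdot u\cdot u^3\min(1,\tau^2u^6)\ge cu^{12}\min(1,\tau^2).
\]
Each factor in \eqref{eq:sym} is therefore at most $1-cu^{12}\min(1,s^2/N)$. Since $\min(N,s^2)\ge s^{1/2}$, the product is at most $\exp(-cs^{1/4})$. Altogether,
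\[
\Big|\int e^{\mathrm isN\HH_N}dX\Big|\le e^{-cN}+\big(C_ls^{-l/48}+e^{-cs^{1/4}}\big)^{1/2}.
\]
As $N\ge s^{1/2}$, it remains to take $l=96k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
Let $\bar g(x)=\int G(x,y)\,dy$ and $G_0(x,y)=G(x,y)-\bar g(x)-\bar g(y)+\iint G$. In $L^2$ we have $G_0=\sum_l\lambda_lf_l\otimes f_l$, where the $f_l$ are orthonormal, bounded and of mean zero. Since $\sum_{j\ne i}a_j=-a_i$,
\[
N\HH_N=\frac1{2N}\sum_{i\ne j}a_ia_jG_0(x_i,x_j)+\frac1{2N}\sum_ia_i^2\Big(R(x_i)-2\bar g(x_i)+\iint G\Big).
\]
The second term tends in probability to $\frac{m_2}2(\int R-\iint G)$. In the first term, the mode $l$ contributes
\[
\frac{\lambda_l}2\bigg[\Big(\frac1{\sqrt N}\sum_ia_if_l(x_i)\Big)^2-\frac1N\sum_ia_i^2f_l(x_i)^2\bigg].
\]
The modes $l\le L$ converge jointly in law to $\frac{m_2}2\lambda_l(\zeta_l^2-1)$. The others have mean zero and total variance at most $\sum_{l>L}\lambda_l^2$, uniformly in $N$. So $N\HH_N$ converges in law to \eqref{eq:q}. Its density is $q_N(e)=N^{-1}\Omega_N(e/N)$. By Lemma~\ref{lem:mid} and Fourier inversion, $q_N^{(j)}\to q^{(j)}$ uniformly, for every $j$.

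By Weyl's law and interlacing, $c/l\le\lambda_l\le C/l$. Hence $|\hat q(s)|=\prod_l(1+m_2^2\lambda_l^2s^2)^{-1/4}\le Ce^{-c|s|}$, and $q$ is real analytic. The sum of the terms $l\ge2$ in \eqref{eq:q} has a bounded continuous density, and it is unbounded below because $\sum\lambda_l=\infty$. The term $l=1$ has a density which is positive on a half-line $(b,\infty)$. Therefore $q>0$ everywhere, and $\beta_N(e/N)=q_N'(e)/q_N(e)$ converges as claimed.

Finally, the class of self-decomposable laws contains the gamma laws and is closed under translations, convolutions and weak limits. It thus contains the law of \eqref{eq:q}. Every such law is unimodal, by Yamazato's theorem \cite{Yam}. We take for $e_*$ the mode of $q$. The zeros of $q'$ are isolated by analyticity.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Interpolation}

\begin{lemma}\label{lem:interp}
Let $k\ge2$ and $p\in C^k(\R)$. For all $E\in\R$ and $h>0$,
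\[
|p(E)|+h|p'(E)|\le C_k\Big(\frac1h\int_{E-h}^{E+h}|p|+h^k\|p^{(k)}\|_\infty\Big).
\]
\end{lemma}

\begin{proof}
By scaling we take $E=0$ and $h=1$. Let $P$ be the Taylor polynomial of $p$ of degree $k-1$, so that $|p-P|\le\|p^{(k)}\|_\infty$ on $[-1,1]$. All norms on polynomials of bounded degree are equivalent. Thus $|P(0)|+|P'(0)|\le C_k\int_{-1}^1|P|$, and the result follows.
\end{proof}

\subsection{Measures of finite entropy}

\begin{lemma}\label{lem:energy}
On the set $\{\Ent\le L\}$ the stream functions are uniformly bounded, and $\iint_{|x-y|\le\delta}\Gamma\,d\mu\,d\mu$ tends to zero uniformly as $\delta\to0$. Consequently $\EE$ is finite and continuous on this set.
\end{lemma}

\begin{proof}
The $x$-marginal of $\mu$ has a density $\bar\rho\ge|\omega|$ with $\int\bar\rho\log_+\bar\rho\le L+1$. Young's inequality $st\le e^s+t\log_+t$ gives $\int\Gamma(x,y)\bar\rho(y)\,dy\le C+L$ for all $x$, and this bounds $\psi$. Let $M>1$. Distinguishing the cases $\bar\rho(x)\le M$ and $\bar\rho(x)>M$, we get
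\[
\iint_{|x-y|\le\delta}\Gamma\,d\mu\,d\mu\le M\int_{|z|\le\delta}\log\frac{\mathsf d}{|z|}\,dz+\frac{(C+L)(L+1)}{\log M}.
\]
We let $\delta\to0$ and then $M\to\infty$. It follows that $\EE$ is the uniform limit on $\{\Ent\le L\}$ of the continuous functions $\EE_\delta$ defined in the proof of Lemma~\ref{lem:super}.
\end{proof}

\begin{lemma}\label{lem:dense}
If $\Ent(\mu)<\infty$, there are $\rho_j\in\RR$ such that $\rho_j\to\mu$ in $\PPP$, $\limsup_j\Ent(\rho_j)\le\Ent(\mu)$ and $\EE(\rho_j)\to\EE(\mu)$.
\end{lemma}

\begin{proof}
Average the density of $\mu$ over the cells of a fine finite product partition of $A\times\Lb$. Then mix it with a small proportion of the constant $1$. Both operations preserve the first marginal, do not increase $\Ent$, and move $\mu$ as little as we like. We may thus assume that $\log\rho$ is bounded.

Take uniformly bounded smooth functions $f_j$ that converge to $\log\rho$ almost everywhere for $\alpha\otimes dx$. Set $\rho_j(a,x)=e^{f_j(a,x)}/\int e^{f_j(a,y)}dy$. By dominated convergence, $\rho_j\to\mu$ and $\Ent(\rho_j)\to\Ent(\mu)$. The energies converge by Lemma~\ref{lem:energy}.
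\end{proof}

\end{document}
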